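\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{que}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title[Rational triangles with equal perimeter and area]
      {Why $47/49$:\\ rational triangles with equal perimeter and area\\
       via the incircle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider pairs of non-congruent rational triangles of equal perimeter
and area, where one triangle is isosceles and the other has a given angle
$\theta$. Allen et al.\ proved that there are infinitely many such pairs,
up to homothety, exactly when $\cos(\theta)=\frac{47}{49}$, and that there
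are none when $\cos(\theta)=\frac12$. We give a short proof that can be
checked by hand. In terms of the tangents to the incircle, the problem is
governed by a quadratic composed with a cubic, and both exceptional angles
come from the critical values of the cubic. The same coordinates give the
two-parameter description of the pairs. We also show, by a triple-angle
formula in place of a $K3$ surface, that the angles of scalene rational
triangles with two isosceles partners are dense in $(0,\pi)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Perimeter and area do not determine a triangle, and it is an old
Diophantine problem to find triangles of prescribed shapes that agree in
both. Call a triangle \emph{rational} if its sides are rational, with no
condition on its area. Hirakawa and Matsumura~\cite{HM} showed by
Chabauty's method that, up to scaling, $(135,352,377)$ and $(132,366,366)$
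are the only rational right triangle and rational isosceles triangle with
a common perimeter and area. Without restrictions on the shapes, solutions
are plentiful even among Heron triangles; see Kramer and Luca~\cite{KL},
Bremner~\cite{Bremner} and van Luijk~\cite{vL}.

Allen, Beaudry-Ogden, Bouchard, Fr\'ely, Lal\'in, Oyono-Montoki and
Ringeling~\cite{A} recently studied the problem for a general angle.

\begin{que}
Given $\rho=\cos(\theta)\in\Q\cap(-1,1)$, in how many ways can a rational
triangle with an angle $\theta$ share its perimeter and area with a
rational isosceles triangle?
\end{que}

We call two such triangles a \emph{pair}. As in~\cite{A}, the pair is
\emph{genuine} if they are not congruent, and $N(\rho)$ counts the genuine
pairs up to homothety. Our purpose is to give a simpler proof of the main
classification in that paper
\cite[Theorems~4.2 and~4.5, Corollary~4.6]{A}:
\begin{equation}\label{eq:main}
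N\left(\tfrac12\right)=0,
\qquad\text{and}\qquad
N(\rho)=\infty\ \Longleftrightarrow\ \rho=\tfrac{47}{49}.
\end{equation}

The proof in~\cite{A} parametrizes two conics, eliminates variables to
reach a sextic, and finds the two exceptional values by factoring its
discriminant, which has degree $27$ in $\rho$. Each exceptional curve is
then transformed into an elliptic curve whose Mordell--Weil group is taken
from the LMFDB. Faltings' theorem handles the remaining values.

We keep this division into cases, and our curves are those of~\cite{A} in
other coordinates. The simplification comes from describing a triangle by
the lengths of the tangents from its vertices to its incircle. These
coordinates are classical; for their use in problems on perimeter and area
see, for instance, Brody and Schettler~\cite[Section~2]{BS}. With
$m=\tan^2(\theta/2)$, they lead directly to
\[
w^2=(1-x)^2-4mx,\qquad x=\tfrac12v(1-mv^2)
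\]
(Proposition~\ref{prop:curve}). The sextic is thus a composition, and the
chain rule replaces the discriminant (Lemma~\ref{lem:singular}). One
substitution puts both exceptional curves in Weierstrass form
(Lemma~\ref{lem:model}). For $\rho=\frac12$, a few congruences replace the
database (Theorem~\ref{thm:60}). For $\rho=\frac{47}{49}$, we need neither
the Mordell--Weil group nor an initial genuine pair: the degenerate pair
of area zero gives a non-integral point, which therefore has infinite
order (Theorem~\ref{thm:47}). We use only general theorems, namely those
of Faltings and Nagell--Lutz, the structure of real elliptic curves, and
the rank formula for a $2$-isogeny. Each is stated where it is needed.

Two further results of~\cite{A} have short proofs in these coordinates.
The two-parameter description of the pairs \cite[Theorem~3.1]{A} amounts
to solving a linear equation (Theorem~\ref{thm:param}). The density of the
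values of $\rho$ for which a scalene triangle has two isosceles partners
\cite[Theorem~7.5]{A} was obtained from an elliptic $K3$ surface and
Silverman's specialization theorem. We deduce it from the formula for
$\cos(3\varphi)$ (Theorem~\ref{thm:dense}), using triangles that appear
for another purpose in \cite[Section~9.1]{A}. We do not revisit the other
results of~\cite{A}, such as its Chabauty--Coleman computations.

Section~\ref{sec:config} introduces the coordinates, and
Section~\ref{sec:equations} derives the curve and the parametrization.
Section~\ref{sec:singular} treats the exceptional angles and completes the
proof of~\eqref{eq:main}. The density theorem is proved in
Section~\ref{sec:partners}.

\section{The configuration}\label{sec:config}

The sides of a triangle can be written uniquely as $y+z$, $z+x$, $x+y$,
where $x,y,z>0$ are its \emph{tangent lengths}. Every positive triple
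occurs, and the triangle is rational if and only if $x,y,z\in\Q$. The
semiperimeter is $x+y+z$, and by Heron's formula the squared area is
$(x+y+z)xyz$.

Until Section~\ref{sec:partners}, we scale all triangles to have
semiperimeter $1$. We put
\[
m=\tan^2(\theta/2)=\frac{1-\rho}{1+\rho}\in\Q_{>0}.
\]

\subsection{The triangle with the prescribed angle}
The area and the inradius are both $\sqrt{xyz}$, so half the angle at the
vertex with tangent length $x$ has tangent $\sqrt{xyz}/x$. Hence the
triangles with an angle $\theta$, or \emph{$\theta$-triangles}, are the
positive solutions of
\begin{equation}\label{eq:theta}
y+z=1-x,\qquad yz=mx.
\end{equation}
Such a triangle has area $x\sqrt m$.

\subsection{The isosceles triangle}
An isosceles triangle has sides $(2r,1-r,1-r)$ with $0<r<\frac12$. Its
height is $\sqrt{1-2r}$ and its area is $r\sqrt{1-2r}$.

\section{Equating the areas}\label{sec:equations}

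\subsection{The curve for a fixed angle}
Put $v=x/r$. The two areas agree if and only if $1-2r=mv^2$, that is,
\begin{equation}\label{eq:f}
x=f(v),\qquad\text{where}\quad f(v)=\tfrac12v(1-mv^2).
\end{equation}
By~\eqref{eq:theta}, the difference $w=y-z$ satisfies $w^2=g(x)$, where
$g(x)=(1-x)^2-4mx$. We obtain the affine curve
\[
C_\rho\colon\quad w^2=g(f(v)).
\]

\begin{prop}\label{prop:curve}
Pairs, up to homothety, correspond bijectively to the rational points
$(v,\pm w)$ of $C_\rho$ with $v>0$ and $0<f(v)<1$. All but at most two
pairs are genuine.
\end{prop}

\begin{proof}
We have seen that a pair gives such a point, and changing the sign of $w$
only interchanges $y$ and $z$. Conversely, given the point, put $x=f(v)$
and $y,z=(1-x\pm w)/2$. Then \eqref{eq:theta} holds, and $y,z>0$ because
their sum and product are positive. Also $r=x/v=(1-mv^2)/2$ lies in
$(0,\frac12)$, so we recover a pair. If it is not genuine, then $\theta$
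is the apex angle or a base angle of the isosceles triangle. Each
possibility determines that triangle.
\end{proof}

\begin{lem}\label{lem:singular}
If the sextic $g(f(v))$ has a repeated root, then $m=1/(27c^2)$, where
$c\in\{\frac13,\frac43\}$ is a root of $g$. These two cases are
$\rho=\frac12$ and $\rho=\frac{47}{49}$, respectively.
\end{lem}

\begin{proof}
The roots of $g$ are simple, since its discriminant is $16m(m+1)>0$. By
the chain rule, a repeated root $v_0$ of $g(f(v))$ satisfies $f'(v_0)=0$,
that is, $mv_0^2=\frac13$. Then $c=f(v_0)$ equals $v_0/3$, so
$m=1/(27c^2)$ and
\[
0=27c\,g(c)=27c(1-c)^2-4=(3c-1)^2(3c-4).
\]
Thus $(c,m)$ is $(\frac13,\frac13)$ or $(\frac43,\frac1{48})$, and
$\rho=(1-m)/(1+m)$ takes the stated values.
\end{proof}

\subsection{The parametrization with a varying angle}
The next result is not needed for~\eqref{eq:main}.

\begin{thm}\label{thm:param}
Let $p,v\in\Q_{>0}$ be such that
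\[
m=\frac{(1+p)v-2p}{(1+p)v^3-2p^2}
\]
is defined and $0<mp<1$. Then
\begin{equation}\label{eq:param}
x=\frac{p(1-mp)}{1+p},\qquad y=mp,\qquad z=\frac{1-mp}{1+p},\qquad
r=\frac xv
\end{equation}
define a pair with $\rho=(1-m)/(1+m)$. Every genuine pair is of this form.
\end{thm}

\begin{proof}
On setting $p=x/z$, we see that the positive solutions
of~\eqref{eq:theta} are the triples in~\eqref{eq:param} with $0<mp<1$.
Condition~\eqref{eq:f}, which forces $r<\frac12$, then becomes
\begin{equation}\label{eq:linear}
m\bigl((1+p)v^3-2p^2\bigr)=(1+p)v-2p.
\end{equation}
This determines $m$ unless $v=2p/(1+p)$ and $v^2=p$, that is, unless
$p=v=1$. In that case $x=z=r$, and the two triangles are congruent.
\end{proof}

For example, $(p,v)=(\frac5{27},\frac56)$ gives $m=1$ and the pair
of~\cite{HM}.

\begin{rem}
The variables of \cite[Theorem~3.1]{A} are $q=(p-1)/(p+1)$, $t=-v/2$ and
$u=2t(1-\rho)$. The statement there has no sign conditions and concerns,
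for $q\ne\pm1$, the cubic
\[
u^3+a^2u+2pa^3=2a\bigl(u+(1+q)a\bigr),\qquad a=1-\rho.
\]
Its only point with $a=0$ is the origin, which is a node because the right
side is a product of distinct linear forms. Elsewhere, substituting
$u=2ta$ as in~\cite{A} gives $(4t^3+t+p)a=2t+1+q$, which
is~\eqref{eq:linear} in these variables.
\end{rem}

\section{The two singular curves}\label{sec:singular}

In this section $c\in\{\frac13,\frac43\}$ and $m=1/(27c^2)$. Put
$\kappa=2/c^2-2$, so that $\kappa=16$ for $\rho=\frac12$ and
$\kappa=-\frac78$ for $\rho=\frac{47}{49}$.

\begin{lem}\label{lem:model}
The rational points of $C_\rho$ with $v\ne-6c,\,3c$ are in bijection with
the rational solutions of
\[
E_\rho\colon\quad Y^2=X^3+(3X-\kappa)^2
\]
with $X\ne0,\,\kappa/3$. Under this bijection, $v=3c(\kappa/X-2)$.
\end{lem}

\begin{proof}
Write $v=3c(e-2)$, so that the excluded values are $e=0,3$. Then
$f(v)=c-\frac c2e(e-3)^2$. Since $g$ is monic, $g(c)=0$ and $g(0)=1$, we
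have $g(x)=(c-x)(c^{-1}-x)$. Therefore
\[
g(f(v))=\frac{c^2(e-3)^2}{4}\bigl(e^2(e-3)^2+\kappa e\bigr).
\]
For $e=\kappa/X$, the last factor is
$\kappa^2X^{-4}\bigl((3X-\kappa)^2+X^3\bigr)$. It remains to put
$w=c\kappa(e-3)Y/(2X^2)$.
\end{proof}

In both cases we use the Nagell--Lutz theorem \cite[Chapter~2]{ST}: if $F$
is a monic cubic with integer coefficients and distinct roots, then every
affine rational point of finite order on $Y^2=F(X)$ has integer
coordinates.

\subsection{The case \texorpdfstring{$\rho=1/2$}{rho=1/2}}
We recall the rank formula for descent by $2$-isogeny
\cite[Sections~3.5--3.6]{ST}. For integers $a,b$ with $b(a^2-4b)\ne0$, let
$G(a,b)$ be the set of squarefree divisors $d$ of $b$, of either sign, for
which
\begin{equation}\label{eq:quartic}
W^2=dM^4+aM^2L^2+(b/d)L^4
\end{equation}
has an integer solution with $\gcd(M,L)=1$. Modulo squares, $G(a,b)$ is a
group containing $b$. The rational points of $Y^2=U(U^2+aU+b)$ form a
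finitely generated group, whose rank $R$ satisfies
\[
2^{R+2}=\#G(a,b)\cdot\#G(-2a,a^2-4b).
\]

\begin{prop}\label{prop:rank}
The group $E_{1/2}(\Q)$ is finite.
\end{prop}

\begin{proof}
With $U=X+16$, the curve is $Y^2=U(U^2-39U+384)$. It suffices to show that
$G(-39,384)=\{1,6\}$ and $G(78,-15)=\{1,-15\}$.

The first group contains $6$. It contains no negative $d$, since the right
side of~\eqref{eq:quartic} would be negative. So we need only exclude
$d=2$, for which \eqref{eq:quartic} reads
\[
8W^2=(4M^2-39L^2)^2+15L^4.
\]
As $8$ is not a square modulo $5$, both $W$ and $4M^2-39L^2$ are divisible
by $5$. Then $25\mid15L^4$, so $5$ divides $L$ and hence $M$, a
contradiction.

The second group contains $-15$, so we need only exclude $d=-1,5,3$. Here
\eqref{eq:quartic} reads
\[
dW^2=(dM^2+39L^2)^2-3\cdot2^9L^4.
\]
If $d=-1$ or $5$, then $d$ is not a square modulo $3$, and the same
argument shows that $3$ divides $L$ and $M$. If $d=3$, then
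$W^2=3M^4+78M^2L^2-5L^4$. This is $3$ modulo $4$ when $M$ and $L$ have
opposite parity, and $12$ modulo $16$ when both are odd. Neither is
possible for a square.
\end{proof}

\begin{thm}\label{thm:60}
We have $N(\frac12)=0$.
\end{thm}

\begin{proof}
A pair gives a rational point of $C_{1/2}$ with $0<v<\sqrt3$. If $v=1$,
then $x=r=\frac13$ and $w=0$, so both triangles are equilateral. Otherwise
Lemma~\ref{lem:model} gives a rational point of $E_{1/2}$ with
$X=16/(v+2)\in(4,8)$. By Proposition~\ref{prop:rank} and Nagell--Lutz, $X$
is an integer. But $X=5,6,7$ give $Y^2=126,220,368$, and none of these is
a square.
\end{proof}

\subsection{The case \texorpdfstring{$\rho=47/49$}{rho=47/49}}
The real points of an elliptic curve form a group with at most two
components, and the identity component is a circle group
\cite[Section~2.2]{ST}. If a real point $P$ has infinite order, then $2P$
generates an infinite, hence dense, subgroup of this circle. The odd
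multiples of $P$ are therefore dense in the component of $P$. This is the
Poincar\'e--Hurwitz argument, which is also used in~\cite{A}.

\begin{thm}\label{thm:47}
We have $N(\frac{47}{49})=\infty$.
\end{thm}

\begin{proof}
In the coordinates $(\xi,\eta)=(4X,8Y)$, Lemma~\ref{lem:model} gives
\[
\eta^2=\xi^3+(6\xi+7)^2=(\xi+1)(\xi^2+35\xi+49),
\qquad v=-\frac{14}{\xi}-8.
\]
The cubic has distinct roots. The degenerate solution $(v,w)=(0,1)$
corresponds to $P=(-\frac74,\frac{21}8)$, which is not integral and so has
infinite order. Since $\eta(P)\ne0$, the real component of $P$ contains an
open arc on which $-\frac74<\xi<-\frac{14}9$, that is, $0<v<1$. This arc
contains infinitely many multiples of $P$, and they give infinitely many
values of $v$. For each of them $0<f(v)<\frac12$, so
Proposition~\ref{prop:curve} yields infinitely many genuine pairs.
\end{proof}

\begin{coro}\label{cor:main}
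For $\rho\in\Q\cap(-1,1)$, the number $N(\rho)$ is infinite if and only if
$\rho=\frac{47}{49}$.
\end{coro}

\begin{proof}
Theorems~\ref{thm:60} and~\ref{thm:47} settle $\rho=\frac12$ and
$\rho=\frac{47}{49}$. For any other $\rho$, the sextic $g(f(v))$ is
squarefree by Lemma~\ref{lem:singular}, so $C_\rho$ is a smooth curve of
genus $2$. By Faltings' theorem~\cite{Faltings}, a smooth curve over $\Q$
of genus at least $2$ has finitely many rational points. Hence $N(\rho)$
is finite by Proposition~\ref{prop:curve}.
\end{proof}

\section{Triangles with two isosceles partners}\label{sec:partners}

In this section we use semiperimeter $3$. Two triangles then have the same
area exactly when their tangent lengths have the same product.

\begin{thm}\label{thm:dense}
For a dense set of rational $\rho\in(-1,1)$, some scalene rational
$\theta$-triangle has the same perimeter and area as two non-congruent
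rational isosceles triangles. In particular, $N(\rho)\ge2$ on this set.
\end{thm}

\begin{proof}
For $0<|\delta|<1$, let $T_\delta$ be the scalene triangle with sides
$(2-\delta,2,2+\delta)$. Its tangent lengths $1+\delta$, $1$, $1-\delta$
have product $1-\delta^2$. The angle between its last two sides has cosine
\[
\rho=\frac{1+2\delta}{2+\delta},
\]
and this formula defines a homeomorphism of $(-1,1)$ onto itself.

For $0<\varphi<\frac\pi3$, put $h=2\cos(\varphi)\in(1,2)$, and let
$I_\varphi$ be the isosceles triangle with tangent lengths
$\frac{h^2-1}2$, $\frac{h^2-1}2$, $4-h^2$. Their sum is $3$ and their
product is
\[
\frac{(h^2-1)^2(4-h^2)}4=1-\Bigl(\frac{h^3-3h}2\Bigr)^2=1-\cos^2(3\varphi).
\]
The product is unchanged by $\varphi\mapsto\frac\pi3-\varphi$. Thus, for
$\varphi\ne\frac\pi6$, the triangles $T_{\cos(3\varphi)}$, $I_\varphi$ and
$I_{\pi/3-\varphi}$ have the same perimeter and area. The last two are not
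congruent, because the repeated tangent length determines $h$.

Now take $\tan(\varphi/2)=\lambda/\sqrt3$ with $\lambda\in\Q\cap(0,1)$.
Then
\[
\cos(\varphi)=\frac{3-\lambda^2}{3+\lambda^2},\qquad
2\cos\Bigl(\frac\pi3-\varphi\Bigr)=\frac{3+6\lambda-\lambda^2}{3+\lambda^2}
\]
are rational. Hence $\varphi\ne\frac\pi6$, the number
$\delta=\cos(3\varphi)$ is rational, and so are all three triangles. These
$\varphi$ are dense in $(0,\frac\pi3)$, so the corresponding $\delta$, and
therefore the corresponding $\rho$, are dense in $(-1,1)$.
\end{proof}

\begin{rem}
For $\lambda=\frac13$ we obtain, after scaling, the triangles
$(543,686,829)$, $(609,609,840)$ and $(504,777,777)$. For
$\frac13\le\lambda\le\frac37$, our three triangles are, up to scale, those
called $T_1$, $I(\alpha)$ and $I(\beta)$ in \cite[Section~9.1]{A}, where
the middle angle of $T_1$ is used to construct four pairs with a common
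$\rho$. Our observation is that, over the whole range of $\lambda$, the
smallest and largest angles already give Theorem~\ref{thm:dense}.
\end{rem}

\end{document}
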